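\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Optimally Succinct Greedy Drawings\\ in the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how succinctly an $n$-vertex connected graph can be drawn in
the hyperbolic plane so that greedy routing always succeeds. For ordinary
coordinates, we give a linear-time greedy drawing on a $13n^2\times 5n^2$
integer grid in the upper half-plane, inside a hyperbolic disk of radius
$2\ln n+O(1)$. The quadratic side length is optimal up to a constant
factor, and the radius is optimal up to an additive constant. For arbitrary
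encodings of points, we show that $\log_2 n+2\log_2\log_2 n\pm O(1)$ bits
per vertex are necessary and sufficient. Equivalently, the smallest point
set on which every connected $n$-vertex graph has a greedy drawing has
$\Theta(n\log^2 n)$ points. In both constructions distances can be compared
exactly in constant time.
\end{abstract}

\section{Introduction}

A network can do without routing tables if its nodes have suitable
geometric addresses. Each node is assigned a point of a metric space, and a
node holding a message hands it to a neighbor that is nearer to the
destination. Such an assignment is a \emph{greedy drawing} of the graph $G$
if this rule never gets stuck: for all distinct vertices $v$ and $t$, some
neighbor $u$ of $v$ has $d(u,t)<d(v,t)$. Every message carries an address,
so addresses should be short. We ask how short they can be in the
hyperbolic plane of curvature $-1$. Throughout, $\log$ has base two.

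\subsection{Prior Related Work}

Papadimitriou and Ratajczak~\cite{PR} conjectured that 3-connected planar
graphs have greedy drawings in the Euclidean plane. Leighton and
Moitra~\cite{LM} and Angelini, Frati, and Grilli~\cite{AFG} proved this,
and Goodrich and Strash~\cite{GS} gave such drawings $O(\log n)$-bit
addresses. Some graphs have no Euclidean greedy drawing, and others need
exponential area~\cite{ADF}.

Kleinberg~\cite{K} showed that every connected graph has a greedy drawing
in the hyperbolic plane, by drawing a spanning tree. Maymounkov~\cite{M}
obtained $O(\log^2 n)$-bit addresses in three-dimensional hyperbolic space.
The work closest to ours is that of Eppstein and Goodrich~\cite{EG}, who
used heavy paths and weight balancing to obtain $O(\log n)$-bit addresses
in the hyperbolic plane. Bl\"asius \textit{et al.}~\cite{BFKK} later
studied the lengths of greedy routes in hyperbolic drawings.

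We also draw on labeling schemes for trees. Fraigniaud and Korman~\cite{FK}
and Dahlgaard, Knudsen, and Rotbart~\cite{DKR} encode ancestry by rounded
intervals, the latter with $\log n+2\log\log n+O(1)$ bits. Alstrup, Bille,
and Rauhe~\cite{ABR} proved a lower bound of $\log n+\log\log n-O(1)$ for
that problem. If a port number must be computed from the labels of the
source and destination alone, the optimal length is
$\log n+\Theta((\log\log n)^2)$~\cite{GJL,Li}. That lower bound does not
apply to greedy routing, in which a node also sees the addresses of its
neighbors. Li's proof~\cite{Li} resembles ours in that it plays random
subtree sizes against a fixed supply of labels.

\subsection{Two Measures of Succinctness}

The addresses of Eppstein and Goodrich are names in a coordinate system
built for the purpose. The points they name are reached by $O(\log n)$
steps of length $\Theta(\log n)$, which gives a radius bound of
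$O(\log^2 n)$. A grid of polynomial size in a standard model has radius
only $O(\log n)$. Indeed, Bl\"asius \textit{et al.}~\cite{BFKS} describe
the reduction of coordinate size as still being open.

There are thus two questions. The first is how large a drawing must be if
its vertices have ordinary integer coordinates. The second is how many bits
are needed if any coordinate system depending only on $n$ is allowed. Call
a point set \emph{$n$-universal} if every connected $n$-vertex graph has a
greedy drawing with its vertices in the set. Up to an additive constant,
the answer to the second question is the logarithm of the size of the
smallest $n$-universal set.

\subsection{Our Results}

We answer both questions with matching upper and lower bounds.
\begin{itemize}
\item Every connected graph has a greedy drawing on a $13n^2\times5n^2$
integer grid in the upper half-plane, within a disk of radius $2\ln n+O(1)$
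(Theorem~\ref{thm:grid}). A star needs a grid of side $\Omega(n^2)$ and
radius $2\ln n-O(1)$ (Theorem~\ref{thm:star}).
\item There is an explicit $n$-universal set of $O(n\log^2n)$ points
(Theorem~\ref{thm:upper}), and every $n$-universal set has
$\Omega(n\log^2n)$ points (Theorem~\ref{thm:lower}). So the $O(\log n)$
bits of~\cite{EG} can be reduced to $\log n+2\log\log n+O(1)$, and only the
additive constant can be improved further.
\end{itemize}
The two optima are attained by different drawings. A vertex of our grid
drawing can be stored in $3\log n+O(1)$ bits, while the points of our
universal set have short names but exponentially large half-plane
coordinates. We do not determine the tradeoff between the two measures.

\section{Bisectors and Stars}

We use the upper half-plane model, with points $z=x+iy$ for $y>0$, and
\begin{equation}\label{eq:dist}
\cosh d(z,z')=1+\frac{|z-z'|^2}{2yy'}.
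\end{equation}
Let $p$ and $v$ be points with $y_v<y_p$, and put $\mu=\sqrt{y_v/y_p}$.
By~\eqref{eq:dist}, $z$ is closer to $v$ than to $p$ exactly when
$|z-v|<\mu|z-p|$. This inequality defines an open Euclidean disk $D(p,v)$,
whose center $(v-\mu^2p)/(1-\mu^2)$ is real. Points outside its closure are
closer to $p$. We write $J(p,v)=J(v,p)$ for the open interval in which this
disk meets the real axis.

A greedy drawing of a spanning tree is also greedy for the whole graph, so
it suffices to study trees. We count a vertex among its own descendants. A
drawing of a rooted tree is greedy if and only if the following holds for
every vertex $v$ with parent $p$:
\begin{quote}
$(*)$ the descendants of $v$ are strictly closer to $v$ than to $p$, and
all other vertices are strictly closer to $p$ than to $v$.
\end{quote}
In particular, a greedy drawing of a tree is greedy on every connected
subgraph. Both of our lower bounds use the following facts.

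\begin{lemma}\label{lem:star}
There is a constant $c_0$ such that, in any greedy drawing of a star:
\begin{enumerate}
\item[(a)] Two leaves, one of which is within distance $r$ of the center,
form an angle greater than $e^{-r/2}$ at the center. Hence at most
$2\pi e^{r/2}$ leaves are within distance $r$ of the center.
\item[(b)] Every ideal triangle contains at most $c_0$ leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let two leaves have distances $r\le r'$ from the center $o$ and form an
angle $\theta$. By greediness they are more than $r'$ apart. If we slide
the second towards $o$ by $r'-r$, they remain more than $r$ apart. The
resulting isosceles triangle gives $\sinh r\sin(\theta/2)>\sinh(r/2)$, so
$\theta>1/\cosh(r/2)\ge e^{-r/2}$. This proves (a).

Draw the three rays from $o$ to the vertices of an ideal triangle. The
ideal triangle is covered by the three triangles spanned by pairs of these
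rays. Hyperbolic triangles are uniformly thin, so each leaf in it is within
an absolute constant $\kappa$ of a point on one of the rays. Suppose that
leaves $u,u'$ are assigned in this way to points on the same ray, at
distances $t\le t'$ from $o$. Then
\[
t'-\kappa\le d(o,u')<d(u,u')\le t'-t+2\kappa,
\]
so $t<3\kappa$ and $d(o,u)<4\kappa$. Thus all but three of the leaves in
the triangle are within $4\kappa$ of $o$, and (b) follows from (a).
\end{proof}

\section{Greedy Drawing on a Quadratic Grid}

Let $T$ be a rooted spanning tree, and let $n_v$ be the number of
descendants of $v$. As in~\cite{EG}, we allot space to subtrees according
to their sizes. A constant-factor loss at each light edge would change the
exponent of the grid, so we make the height of $v$ exactly proportional to
$n_v^2$.

Each vertex receives a real \emph{anchor} $a_v$. The root has anchor $0$.
If the children of $p$ are $v_1,v_2,\ldots$ in order of nonincreasing size,
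we set
\[
a_{v_1}=a_p,\qquad
a_{v_j}=a_p+n_p(n_{v_1}+\cdots+n_{v_{j-1}})+n_{v_j}^2/13\quad(j\ge2).
\]
We place $v$ at
\[
z_v=a_v+n_v^2\omega,\qquad\mbox{where }\omega=(12+5i)/13 .
\]
We have $|\omega|=1$ and $|1-\omega|<1/2$, so by convexity
\begin{equation}\label{eq:omega}
|x-\omega|\le 1-x/2\qquad(0\le x\le1).
\end{equation}
Let $\Delta_v$ be the closed Euclidean triangle with corners $a_v$,
$a_v+n_v^2$, and $z_v$, with its base on the real axis removed. Let $Z_v$
be the open Euclidean disk of radius $n_v^2$ about $a_v$. For a child $v$
of $p$, write $D_v=D(z_p,z_v)$.

\begin{lemma}\label{lem:grid}
If $v$ is a child of $p$, then $\Delta_v\subseteq\Delta_p\cap D_v$.
Moreover, $\overline{D_v}\cup Z_v$ is contained in $Z_p$ and is disjoint
from $\Delta_u$ for every sibling $u$ of $v$.
\end{lemma}

\begin{proof}
Translate and scale so that $a_p=0$ and $z_p=\omega$. Let $\mu=n_v/n_p$,
and let $\sigma$ be the sum of the corresponding ratios for the earlier
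siblings, so that $\sigma+\mu<1$. Then $z_v=t+\mu^2\omega$, where $t=0$ for
the first child and $t=\sigma+\mu^2/13$ for the others. For the others we
also have $\mu\le\sigma$, and hence $\mu<1/2$. In either case
\[
[t,t+\mu^2]\subseteq[\sigma,\sigma+\mu].
\]
So the triangles of the children appear from left to right. Their corners
are convex combinations of $0$, $1$, and $\omega$, which gives
$\Delta_v\subseteq\Delta_p$. The disk $D_v$ is defined by
$|z-z_v|<\mu|z-\omega|$.

For the first child, $D_v$ is the disk $|z|<\mu$ and $Z_v$ is the disk
$|z|<\mu^2$. The other triangles lie in $\re z\ge\mu$, and all the claims
follow.

Now let $v$ be a later child, so that $\re z_v=\sigma+\mu^2$. We have
\[
|t-\omega|^2=(1-t)^2+2t/13\ge(\mu-\mu^2/13)^2+2\mu/13\ge\mu^2,
\]
and therefore $|t-z_v|=\mu^2\le\mu|t-\omega|$. Also
\[
|t+\mu^2-z_v|=\mu^2|1-\omega|<\mu/4<5\mu/13\le\mu|t+\mu^2-\omega|.
\]
Both base corners of $\Delta_v$ thus lie in $\overline{D_v}$. Its apex lies
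in $D_v$, so $\Delta_v\subseteq D_v$.

Let $r=\sigma+\mu$. Let $l$ be the right corner of the triangle of the
preceding sibling, whose size ratio is $\nu\ge\mu$. We claim that $D_v$ and
$Z_v$ lie in the closed disk with diameter $[l,r]$. This will finish the
proof: $0<l<r<1$, and the triangles of the siblings lie in $\re z\le l$ or
in $\re z\ge r$. It is enough to show that $l,r\notin D_v$ and that
$l\le t-\mu^2$.

Since $r\ge2\mu$, inequality~\eqref{eq:omega} gives
$|r-z_v|\ge\mu-\mu^2\ge\mu|r-\omega|$.

If the preceding sibling is the first child, then $\sigma=\nu$ and
$l=\nu^2$. Hence
\[
\re z_v-l=\mu+(\nu-\mu)(1-\nu-\mu)\ge\mu\ge\mu|l-\omega|,
\]
and $t-\mu^2-l\ge\nu(1-\nu)-\mu^2\ge0$. Otherwise $2\nu+\mu<1$ and
$l=\sigma-\nu+14\nu^2/13\ge\nu$. Hence
\begin{align*}
\re z_v-l&=\mu+(\nu-\mu)(1-\nu-\mu)-\nu^2/13\\
&\ge\mu-\mu\nu+12\nu^2/13\ \ge\ \mu(1-\nu/2)\ \ge\ \mu|l-\omega|,
\end{align*}
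and $t-\mu^2-l=\nu-(14\nu^2+12\mu^2)/13\ge\nu-2\nu^2\ge0$.
\end{proof}

\begin{theorem}\label{thm:grid}
Every connected $n$-vertex graph has a greedy drawing at integer points of
$[0,13n^2]\times[1,5n^2]$ in the upper half-plane. The drawing lies in a
hyperbolic disk of radius $2\ln n+O(1)$ and can be computed in linear time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:grid}, all descendants of a nonroot vertex $v$ lie in
$\Delta_v\subseteq D_v$. We show from the root downwards that no other
vertex lies in $\overline{D_v}\cup Z_v$. Let $p$ be the parent of $v$. The
vertex $p$ is on the boundary of $Z_p$, and the nondescendants of $p$ are
outside $Z_p$ by induction. Every remaining nondescendant of $v$ lies in
the triangle of a sibling. The lemma excludes all three kinds of vertex, so
$(*)$ holds.

Multiplication by $13$ is a hyperbolic isometry and moves the vertices to
the stated grid. Any two vertices are then at Euclidean distance at most
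$13n^2$, and the root has height $5n^2$. By~\eqref{eq:dist}, the distance
$d$ from the root to any vertex has $\cosh d=O(n^2)$. One bucket sort
orders all the children by size, and one traversal computes the anchors.
\end{proof}

By~\eqref{eq:dist}, comparing two distances in this drawing takes a
constant number of operations on $O(\log n)$-bit integers. The pair
$(13a_v,n_v)$ describes $v$ in $3\log n+O(1)$ bits.

\begin{theorem}\label{thm:star}
Every greedy drawing of the $n$-vertex star has diameter at least
$4\ln n-O(1)$. Any disk containing it therefore has radius at least
$2\ln n-O(1)$, and any square integer grid containing it has side
$\Omega(n^2)$.
\end{theorem}

\begin{proof}
Let $k=n-1$ be large, and let $u$ be a leaf farthest from the center, at
distance $r$. By Lemma~\ref{lem:star}(a), at least $k/2-1$ leaves form an
angle greater than $(k/4)e^{-r/2}$ with $u$. By the same lemma one of them,
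$u'$, is at a distance $r'\le r$ from the center with $e^{r'}=\Omega(k^2)$.
If $\theta$ is the angle between $u$ and $u'$, the law of cosines gives
\[
\cosh d(u,u')\ge2\sinh r\sinh r'\sin^2(\theta/2)
=\Omega(e^r\cdot k^2\cdot k^2e^{-r})=\Omega(k^4).
\]
Two points of an integer grid of side $W$ have $\cosh d\le1+W^2$.
\end{proof}

\section{A Small Universal Point Set}

We next label the vertices of $T$ by nested intervals from a small family,
and then turn each interval into a point. The first step is a variant of
the rounded depth-first numbering used for ancestry labels~\cite{DKR,FK}.

Join every nonleaf vertex to a largest child. This partitions $T$ into
heavy paths, as in Sleator and Tarjan~\cite{ST}. Each vertex descends from
the top vertices of at most $L=\lfloor\log n\rfloor+1$ of these paths.
Traverse $T$ depth first, visiting the heavy child last, and keep a counter
that starts at $0$. On reaching $v$, set $a_v$ to the counter and increase
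the counter by one. On finishing the subtree of a top vertex $v$ with
$2^k\le n_v<2^{k+1}$, round the counter up to a multiple of
$g_k=\lceil2^k/L\rceil$. Then, for every $u$ on the heavy path of $v$, set
$b_u$ to one less than the counter.

A vertex $t$ descends from $v$ exactly when $a_t\in[a_v,b_v]$, and a child
$v$ of $p$ has $a_p<a_v\le b_v\le b_p$. The rounding at a top vertex $v$
skips fewer than $n_v/L$ values, so all the roundings in its subtree
together skip fewer than $n_v$. Each $u$ on its path therefore has $a_u<2n$
and
\[
0<b_u+1-a_u\le2n_v<4Lg_k .
\]
Thus $[a_u,b_u]$ is determined by $a_u$, by $k$, and by a choice among the
$4L$ multiples of $g_k$ that follow $a_u$. Over all trees, at most $8nL^2$
intervals occur.

We place $v$ at the point with coordinates
\[
x_v=8^{a_v},\qquad y_v=1-\varepsilon_v,\qquad
\mbox{where }\varepsilon_v=\tfrac12\,8^{a_v-b_v}.
\]

\begin{lemma}\label{lem:intervals}
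This drawing of $T$ is greedy.
\end{lemma}

\begin{proof}
Identify vertices with their points, and let $v$ be a child of $p$. Then
$1\le x_p\le x_v/8$ and $\varepsilon_p\le\varepsilon_v/8$. The number
$\kappa=1-y_v/y_p=(\varepsilon_v-\varepsilon_p)/(1-\varepsilon_p)$ lies
between $7\varepsilon_v/8$ and $\varepsilon_v$. For a vertex $t$, put
$F=|t-p|^2-|t-v|^2$. By~\eqref{eq:dist}, $t$ is closer to $v$ if
$F>\kappa|t-p|^2$, and closer to $p$ if $F<\kappa|t-p|^2$. All heights are
in $[1/2,1)$, so $F$ is within $1/4$ of $(x_v-x_p)(2x_t-x_v-x_p)$.

If $a_t<a_v$, then $F\le-\frac78\cdot\frac34x_v^2+\frac14<0$.

If $a_v\le a_t\le b_v$, then $\varepsilon_vx_t\le x_v/2$, and
\[
F\ge(7/8)^2x_vx_t-1/4>x_vx_t/2\ge\varepsilon_vx_t^2\ge\kappa|t-p|^2 .
\]

If $a_t>b_v$, then $\varepsilon_vx_t\ge4x_v$, and
\[
\kappa|t-p|^2\ge4(7/8)^3x_vx_t>2x_vx_t+1/4\ge F .
\]
These three cases give $(*)$.
\end{proof}

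\begin{theorem}\label{thm:upper}
There is an $n$-universal set of at most $8n(\lfloor\log n\rfloor+1)^2$
points. Its points have names of $\log n+2\log\log n+O(1)$ bits. With words
of $\Theta(\log n)$ bits, a greedy drawing on this set can be found in
linear time, and distances to a destination can be compared from the names
in constant time.
\end{theorem}

\begin{proof}
Only the last claim remains. To compare $d(t,u)$ with $d(t,v)$ we need the
sign of $|t-u|^2y_v-|t-v|^2y_u$. This expands into a constant number of
signed powers of two, with exponents of $O(\log n)$ bits. Merge or cancel
terms with equal exponents until the exponents are distinct. The largest
remaining term gives the sign, and if no term remains the distances are
equal.
\end{proof}

\section{From Drawings to Intervals}

The rest of the paper proves the matching lower bound. We first show that
intervals are present in any greedy drawing, provided that the leaves of
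the tree come in large stars.

Let $n$ be large, and write $\Lambda=\log n$ and $s=\lceil n^{3/4}\rceil$.
Fix an $n$-universal set $U$ of $N$ points. We may assume that
$n\le N\le n\Lambda^2$. Every tree with at most $n$ vertices has a greedy
drawing on $U$, since it extends to a tree with $n$ vertices. We choose the
point at infinity of the model so that the points of $U$ have distinct
$x$-coordinates and distinct $y$-coordinates. This excludes only finitely
many choices.

A \emph{bulb} is a vertex whose children are exactly $s$ leaves. A
\emph{bulb tree} is a rooted tree in which every leaf is the child of a
bulb. A drawing of a bulb tree is \emph{descending} if it is a greedy
drawing on $U$ and every vertex other than the root and the leaves is lower
than its parent. The \emph{core} of a bulb is the smallest closed interval
containing the $x$-coordinates of its leaves, after the $c_0$ smallest and
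the $c_0$ largest are discarded. For a nonleaf vertex $v$, let $\spn(v)$ be
the smallest interval containing the cores of all bulbs that descend from
$v$. The span of a drawing is the span of its root.

A point outside $D(u,u')$ whose $x$-coordinate is in $J(u,u')$ lies in the
ideal triangle formed by $\infty$ and the ends of $J(u,u')$.
Lemma~\ref{lem:star}(b) therefore implies:
\begin{quote}
$(**)$ in a greedy drawing, if all leaves of a bulb lie outside $D(u,u')$,
then at most $c_0$ of them have their $x$-coordinate in $J(u,u')$.
\end{quote}

\begin{lemma}\label{lem:span}
In a descending drawing, let $v$ and $v'$ be nonleaf vertices, neither of
which descends from the other. Then their spans are disjoint. If a disk
$D(u,u')$ contains every leaf below $v$ and no leaf below $v'$, then
$J(u,u')$ contains $\spn(v)$ and is disjoint from $\spn(v')$.
\end{lemma}

\begin{proof}
Consider such a disk, and let $J=J(u,u')$. Clearly $J\supseteq\spn(v)$. Let
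$b$ be a bulb descending from $v'$, with parent $p$. The disk $D(p,b)$
contains the leaves of $b$ and no leaf below $v$. By $(**)$, some leaf
below $v$ has its $x$-coordinate outside $J(p,b)$. So $J$ extends to the
left or to the right of all the leaves of $b$. If $J$ also met the core of
$b$, it would contain the $x$-coordinates of $c_0+1$ leaves of $b$,
contrary to $(**)$. Thus $J$ misses every core below $v'$, and in
particular both ends of $\spn(v')$.

Apply this to the disks of the edges above $v$ and above $v'$. Neither span
contains an end of the other, so the spans are disjoint. Finally, an
interval that contains $\spn(v)$ and neither end of $\spn(v')$ is disjoint
from $\spn(v')$.
\end{proof}

For a bulb tree $T$, let $|T|$ be its number of vertices and $w(T)$ its
number of leaves. Among the spans of all descending drawings of $T$, let
$\varphi(T)$ be the largest number that are pairwise disjoint. We measure
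how efficiently $U$ accommodates $T$ by
\[
\Phi(T)=\varphi(T)\,w(T).
\]
Every span contains at least $s-2c_0$ of the $x$-coordinates of $U$, so
\begin{equation}\label{eq:phi}
\varphi(T)\le2N/s=O(n^{1/4}\Lambda^2).
\end{equation}

\begin{lemma}\label{lem:many}
If $|T|\le4w(T)$ and $w(T)\le n/24$, then $\Phi(T)\ge n/8$.
\end{lemma}

\begin{proof}
Attach $\lfloor(n-1)/|T|\rfloor$ copies of $T$ to a new root, and draw the
result greedily on $U$. Suppose that three different copies contain nonleaf
vertices $v_1,v_2,v_3$ that are higher than their parents $p_1,p_2,p_3$.
The disk $D(v_i,p_i)$ contains exactly the nondescendants of $v_i$. By
$(**)$, some leaf below $v_i$ has an $x$-coordinate $x_i\notin J(v_i,p_i)$.
But $J(v_i,p_i)$ contains the other two of $x_1,x_2,x_3$, which is
impossible when $x_i$ is the median.

Deleting at most two copies therefore leaves a descending drawing. By
Lemma~\ref{lem:span}, $\varphi(T)\ge n/|T|-3\ge n/(8w(T))$.
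\end{proof}

\section{Trees That Waste Space}

We now build, from a bulb tree $T$, a larger tree for which $\Phi$ is
smaller by a constant factor. The new tree branches three ways in random
proportions, with a long path above each branching. To accommodate it
without waste, $U$ must offer many choices for both ends of the middle
branch. Each choice needs a long path of points that it shares with almost
no other choice.

Fix $T$ with $\varphi=\varphi(T)>0$, and let $w=w(T)$. We use absolute
constants $\Gamma\ge1$, $A\in\mathbb{N}$, and $\eta>0$, which are chosen in
Lemma~\ref{lem:moment}. Let $h\le\Lambda$ be an integer that is
sufficiently large in terms of these constants, and put
\[
\delta=\frac1{4\Gamma h},\qquad \rho=\frac54,\qquad m_0=\rho^h/2 .
\]

\subsection{Shapes and Capacities}

A \emph{shape} $S$ consists of proportions $p_1,p_2,p_3$ and, recursively,
three shapes $S_1,S_2,S_3$. In a random shape, $p_1$ and $p_2$ are uniform
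among the multiples of $\delta$ in $[1/4,3/8]$, and $p_3=1-p_1-p_2$. All
these random choices, at all levels, are independent. Note that
$1/4\le p_i\le1/2$.

For real $m>0$, the bulb tree $T(S,m)$ begins at its root with a path of
$\lceil mw/\Lambda\rceil$ vertices, called its \emph{stem}. If $m<m_0$, we
attach $\lceil m\rceil$ copies of $T$ to the last vertex of the stem.
Otherwise we attach the three trees $T(S_i,p_im)$ there. In either case
$T(S,m)$ contains at least $m$ copies of $T$.

For a finite family of intervals, the packing number equals the piercing
number. So there are reals $q_1<\cdots<q_\varphi$ such that the span of
every descending drawing of $T$ contains one of them. The \emph{trace} of
an interval $X$ is the union of the unit intervals $[j-1,j]$ with
$q_j\in X$. It is empty or a subinterval of $[0,\varphi]$. Disjoint
intervals have traces with disjoint interiors, in the same order. The trace
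of a drawing is the trace of its span. By Lemma~\ref{lem:span}, every
descending drawing of $T(S,m)$ has a trace of length at least $m$.

From now on $I$ denotes a closed subinterval of $[0,\varphi]$ of length
$|I|>0$. Its \emph{scale} is $k(I)=\lfloor\log_\rho|I|\rfloor$. Its
\emph{capacity} $\capa(I,S)$ is the supremum of the $m$ for which $T(S,m)$
has a descending drawing with trace in $I$, or $0$ if there is no such $m$.
Thus $\capa(I,S)\le|I|$.

Let $I=[x,y]$ have scale greater than $h$, and put $g=\delta|I|$. A
\emph{cut} of $I$ is a pair $\alpha\le\beta$ of points of
$I\cap(x+g\mathbb{Z})$. There are at most $\delta^{-2}$ cuts. A
\emph{witness} for the cut is a set of at least $|I|w/(8\Lambda)$ points of
$U$ such that, for every two of them $u,u'$, the trace of $J(u,u')$ is an
interval $[\alpha',\beta']\subseteq I$ with
\[
\beta'-\alpha'\ge|I|/8,\qquad
|\alpha'-\alpha|\le Ag,\qquad|\beta'-\beta|\le Ag .
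\]
A cut is \emph{marked} if it has a witness. We call $I$ \emph{rich} if it
has more than $\eta\delta^{-2}$ marked cuts.

A marked cut gives the triple of intervals
\[
[x,\alpha+g],\qquad[\alpha,\beta+g],\qquad[\beta,y].
\]
An unmarked cut gives two triples instead, obtained from this one by
replacing the first interval with $[x,\alpha-Ag]$, or the last with
$[\beta+Ag,y]$. A \emph{split} of $I$ is any of these triples, listed in
any order as $(I_1,I_2,I_3)$, in which all three intervals have length at
least $|I|/8$. A cut gives at most $12$ splits, and the splits do not
depend on $S$. In a split, each $I_i$ is contained in $I$ and has length at
most $(3/4+2\delta)|I|\le|I|/\rho$. Since $\rho^{10}>8$, we have
\begin{equation}\label{eq:scales}
k(I)-10\le k(I_i)\le k(I)-1 .
\end{equation}

\begin{lemma}\label{lem:split}
If $k(I)>h$ and $\capa(I,S)>|I|/2$, then some split of $I$ satisfies
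\[
\capa(I,S)\le\min_i\ \capa(I_i,S_i)/p_i .
\]
\end{lemma}

\begin{proof}
Take a descending drawing of $T(S,m)$ with trace in $I$ and
$m>|I|/2>m_0$. The three subtrees below its stem have disjoint spans, and
each has a trace of length at least $m/4>|I|/8$. Call them left, middle,
and right according to the order of their spans.

Let $u,u'$ be two vertices on the stem of the middle subtree, with $u'$
below $u$. By greediness, $D(u,u')$ contains all leaves of that subtree and
no leaves of the other two. By Lemma~\ref{lem:span}, the trace
$[\alpha',\beta']$ of $J(u,u')$ contains the middle trace and lies between
the left and right traces. Let $\alpha$ be the largest $\alpha'$ over all
such pairs, and $\beta$ the smallest $\beta'$, both rounded down to
$x+g\mathbb{Z}$. The three traces then lie in $[x,\alpha+g]$,
$[\alpha,\beta+g]$, and $[\beta,y]$.

The middle stem has at least $|I|w/(8\Lambda)$ vertices. If the cut
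$(\alpha,\beta)$ is unmarked, this stem is not a witness, so some pair has
$\alpha'<\alpha-Ag$ or $\beta'>\beta+Ag$. Then the left trace lies in
$[x,\alpha-Ag]$ or the right trace lies in $[\beta+Ag,y]$. In all cases we
obtain a split with $p_im\le\capa(I_i,S_i)$ for each $i$. There are
finitely many splits, so we may let $m$ tend to $\capa(I,S)$.
\end{proof}

\subsection{The Cost of Rich Intervals}

For $h<k\le2h$, let $R_k$ be the union of the rich intervals of scale $k$,
and let $|R_k|$ be its measure.

\begin{lemma}\label{lem:rich}
$\sum_{k}|R_k|=O\bigl(\Lambda N/(h^2w)\bigr)$.
\end{lemma}

\begin{proof}
For each $k$, choose a maximal family of disjoint rich intervals of scale
$k$. Every rich interval of that scale meets a chosen one, and their
lengths differ by a factor less than $\rho$. The chosen intervals therefore
have total length at least $|R_k|/4$. Keep only the scales in the best
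residue class modulo $11$. The intervals that remain have total length at
least $\sum_k|R_k|/44$.

In each remaining interval, select at least $\eta\delta^{-2}/(4A+1)^2$
marked cuts, any two of which differ by more than $2Ag$ in some coordinate.
Take a witness for each selected cut. The sizes of these witnesses add up
to
\begin{equation}\label{eq:total}
\Omega\Bigl(\delta^{-2}\,\frac{w}{\Lambda}\sum_k|R_k|\Bigr).
\end{equation}

No two of the witnesses share two points $u,u'$, because the trace of
$J(u,u')$ would have to meet the conditions of both. For cuts of the same
interval, their separation prevents this. Different intervals of the same
scale are disjoint. For different scales, the smaller interval is shorter
than one eighth of the larger.

By~\eqref{eq:phi}, the number of witnesses is at most
$h\varphi\delta^{-2}=O(n^{1/4}\Lambda^5)$. There are thus $o(n)$ pairs of
witnesses, and the sum of their sizes is at most $N+o(n)\le2N$. Comparing
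this with~\eqref{eq:total} proves the lemma.
\end{proof}

\subsection{The Capacity Lost at Other Intervals}

We show that capacity is lost at rate $\delta$ per scale, except where
there are rich intervals. For $k\le2h$, define a function on $[0,\varphi]$
by
\[
\psi_k=1+\delta\sum_{h<j\le k}(\Gamma\one_{R_j}-1),
\]
and put $V(I)=\int_I\psi_{k(I)}$. By the choice of $\delta$, we have
$3/4\le\psi_k\le5/4$.

\begin{lemma}\label{lem:moment}
The constants $\Gamma,A,\eta$ can be chosen so that, for a random shape $S$
and every $I$ with $k(I)\le2h$,
\[
\E\exp\left(\frac{\capa(I,S)-V(I)}{\delta|I|}\right)\le1 .
\]
\end{lemma}

\begin{proof}
We use induction on the scale. If $k(I)\le h$, then
$\capa(I,S)\le|I|=V(I)$. So let $k=k(I)>h$ and $g=\delta|I|$. Shapes with
$\capa(I,S)\le|I|/2$ contribute at most $e^{-1/(4\delta)}\le1/2$ to the
expectation. We charge each other shape to a split given by
Lemma~\ref{lem:split}, and bound the contribution of a fixed split
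$(I_1,I_2,I_3)$.

First condition on $S_1,S_2,S_3$. Put $c_i=\capa(I_i,S_i)$ and
$c=c_1+c_2+c_3$. Since $\min_ic_i/p_i\le c$, the split is charged only when
$c>|I|/2$. The numbers $e_i=p_i-c_i/c$ sum to zero, so the largest is at
least $(|e_1|+|e_2|)/4$. For that index,
$c_i/p_i=c(1-e_i/p_i)\le c(1-e_i)$. Hence
\[
\frac1g\min_i\frac{c_i}{p_i}\le\frac cg-\frac{|e_1|+|e_2|}{8\delta}.
\]
Each of $p_1,p_2$ is uniform on $\Omega(1/\delta)$ consecutive multiples of
$\delta$. Summing geometric series, we find that the expectation of
$\exp(-(|e_1|+|e_2|)/(8\delta))$ over $p_1,p_2$ is at most $C_0\delta^2$.
Here $C_0$ is a numerical constant that does not depend on $\Gamma$, $A$,
or $\eta$.

Now average over the independent shapes $S_i$. Because $|I_i|\le|I|$, the
induction hypothesis and Jensen's inequality give
$\E\exp((c_i-V(I_i))/g)\le1$. The contribution of the split is therefore at
most
\begin{equation}\label{eq:contribution}
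C_0\delta^2\exp\left(\frac{V(I_1)+V(I_2)+V(I_3)-V(I)}{g}\right).
\end{equation}

By~\eqref{eq:scales}, each $\psi_{k(I_i)}$ is at most
$\chi=\psi_k+10\delta-\Gamma\delta\one_{R_k}$, and $1/2\le\chi\le3/2$. The
three intervals from a marked cut cover $I$ with two overlaps of length
$g$. For an unmarked cut, a piece of length at least $Ag$ is then removed
from one of them. Integrating $\chi$, we see that the exponent
in~\eqref{eq:contribution} is at most $13$. This bound drops by $\Gamma$ if
$I$ is rich, and by $A/2$ if the cut is unmarked.

If $I$ is rich, all splits together contribute at most
$12C_0e^{13-\Gamma}$. If it is not, they contribute at most
$12C_0e^{13}(\eta+e^{-A/2})$. We choose $\Gamma$ and $A$ large and $\eta$
small, so that both bounds are at most $1/2$.
\end{proof}

\begin{lemma}\label{lem:shrink}
There are absolute constants $0<\gamma<1$, $C$, and $h_0$ with the
following property. If $T$ is a bulb tree with $\Phi(T)>0$, and $h$ is an
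integer with $h_0\le h\le\Lambda$ and $h^3\ge C\Lambda N/\Phi(T)$, then
some bulb tree $T'$ satisfies
\[
\Phi(T')\le(1-\gamma)\Phi(T),\qquad w(T')\le2^hw(T),\qquad
\frac{|T'|}{w(T')}\le\frac{|T|}{w(T)}+\frac h\Lambda .
\]
\end{lemma}

\begin{proof}
In this proof, $o(\cdot)$ refers to $h\to\infty$ and is uniform in all
other parameters. For large $C$, Lemma~\ref{lem:rich} gives
$\sum_k|R_k|\le h\varphi/(2\Gamma)$. Writing $\psi=\psi_{2h}$, we get
\begin{equation}\label{eq:mass}
\int_0^\varphi\psi\le\Bigl(1-\frac{\delta h}2\Bigr)\varphi
=\Bigl(1-\frac1{8\Gamma}\Bigr)\varphi .
\end{equation}

Put $M=\rho^{2h}/3$. Consider the intervals $I$ with $M\le|I|\le3M$ whose
ends are multiples of $\delta M$ or equal to $\varphi$. There are
$O(\delta^{-2}\varphi/M)$ of them, and their scales lie between $2h-5$ and
$2h$. Call such an interval \emph{exceptional} if
$\capa(I,S)>V(I)+\sqrt\delta\,|I|$. By Lemma~\ref{lem:moment} and Markov's
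inequality, this has probability at most $e^{-1/\sqrt\delta}$. We can
therefore fix a shape $S$ with $o(\varphi/M)$ exceptional intervals. Let
$T'=T(S,M)$.

Take $\varphi(T')$ descending drawings of $T'$ with disjoint spans. Their
traces have disjoint interiors and length at least $M$. A trace $X$ with
$|X|\ge2M$ has $\int_X\psi\ge M$. Round any shorter trace $X$ outwards to
an interval $I$ of the above kind, adding at most $2\delta M$ to its
length. Unless $I$ is exceptional,
\[
M\le\capa(I,S)\le\int_I(\psi+5\delta)+\sqrt\delta\,|I|
\le\int_X\psi+o(M).
\]
An exceptional interval contains at most three traces. Summing over the
other traces and using~\eqref{eq:mass} gives
\[
\varphi(T')M\le\Bigl(1-\frac1{8\Gamma}+o(1)\Bigr)\varphi .
\]

The recursion defining $T'$ stops at values $m\ge m_0/4$, and these values
sum to $M$. Hence $Mw\le w(T')\le(1+4/m_0)Mw$. This proves the first claim
with $\gamma=1/(16\Gamma)$. It also proves the second, because $\rho^2<2$.

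The value of $m$ at least halves at each step of the recursion, so there
are at most $\log(M/m_0)+2\le h/2$ levels. The values on a level sum to at
most $M$, and each stem has at most $2mw/\Lambda$ vertices. The stems thus
have at most $hMw/\Lambda\le h\,w(T')/\Lambda$ vertices in total. All other
vertices belong to copies of $T$, which proves the third claim.
\end{proof}

\section{The Optimal Number of Bits}

It remains to iterate Lemma~\ref{lem:shrink} until it conflicts with
Lemma~\ref{lem:many}. A step needs fewer scales when $\Phi$ is large, so
the total number of scales is bounded by a geometric series.

\begin{theorem}\label{thm:lower}
Every $n$-universal set in the hyperbolic plane has $\Omega(n\log^2n)$
points. Consequently, the optimal worst-case address length for greedy
drawings of connected $n$-vertex graphs is $\log n+2\log\log n\pm O(1)$
bits.
\end{theorem}

\begin{proof}
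Suppose that $N\le\varepsilon n\Lambda^2$, where $\varepsilon>0$ is a small
absolute constant and $n$ is large. Let $T_0$ be a single bulb with its
leaves. Then $|T_0|\le2w(T_0)$. By Lemma~\ref{lem:many}
and~\eqref{eq:phi}, $n/8\le\Phi(T_0)\le2N$. We obtain $T_{j+1}$ from $T_j$
by applying Lemma~\ref{lem:shrink} with
\[
h_j'=\left\lceil\bigl(C\Lambda N/\Phi(T_j)\bigr)^{1/3}\right\rceil
\ge(C\Lambda/2)^{1/3}\ge h_0 .
\]

We claim that this can be done forever, and that $\Phi(T_j)\ge n/8$ for all
$j$. Suppose that $T_0,\ldots,T_j$ have been constructed and
$\Phi(T_j)\ge n/8$. Then $\Phi(T_i)\ge(1-\gamma)^{i-j}n/8$ for $i\le j$, so
\[
h_0'+\cdots+h_j'=O\bigl((\Lambda N/n)^{1/3}\bigr)
=O(\varepsilon^{1/3}\Lambda).
\]
For small enough $\varepsilon$ this sum is at most $\Lambda/5$. In
particular, Lemma~\ref{lem:shrink} applies to $T_j$. The resulting tree
satisfies
\[
w(T_{j+1})\le2^{\Lambda/5}s=O(n^{19/20}),\qquad
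|T_{j+1}|/w(T_{j+1})\le2+1/5 .
\]
Lemma~\ref{lem:many} now gives $\Phi(T_{j+1})\ge n/8$, which proves the
claim. But $\Phi(T_j)\le2N(1-\gamma)^j$ tends to zero, a contradiction.

Addresses of at most $b$ bits name fewer than $2^{b+1}$ points, so
$b\ge\log n+2\log\log n-O(1)$. Theorem~\ref{thm:upper} supplies the
matching upper bound.
\end{proof}

\end{document}
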